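\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bS}{\mathbb S}
\newcommand{\bW}{\mathbb W}
\newcommand{\bD}{\mathbb D}
\newcommand{\bK}{\mathbb K}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
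\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\mathrm{pr}}

\title{\bf Polyvector fields and Hochschild cohomology of moduli spaces of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the cohomology of $\Lambda^pT$ on the moduli space of stable bundles of rank $n$ and fixed coprime determinant on a curve of genus $g$, for $p<n$ in any rank and for $p<g$ in rank two. In these ranges Hitchin's polyvector fields generate all polyvector fields, as he asked, and we determine their relations. It follows that the moduli space has a nonzero Poisson structure only when $n=g=2$.
\end{abstract}

\section{Introduction}

Moduli spaces of vector bundles on a Riemann surface connect algebraic geometry with gauge theory and integrable systems. The basic example is the variety $M$ of stable bundles of rank $n\ge2$, with fixed determinant of degree prime to $n$, on a curve $C$ of genus $g\ge2$. It is a smooth Fano variety. Its cotangent vectors at a bundle $E$ are the Higgs fields $\phi\in H^0(C,\End_0E\otimes K)$.

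The \emph{symmetric} tensors on $M$ are well understood. The traces of powers of $\phi$ are the Hamiltonians of the Hitchin system \cite{Hi87}, and they generate the regular functions on $T^*M$. On the moduli stack, Frenkel and Teleman \cite{FT} also computed the higher cohomology of $\mathrm{Sym}\,T$, using the current algebra results of \cite{FGT}.

Much less is known about \emph{skew-symmetric} tensors. The groups $H^q(M,\Lambda^pT)$ are the summands of the Hochschild cohomology $HH^{p+q}(M)$. They contain the Poisson structures of $M$ and control its noncommutative deformations. Narasimhan and Ramanan \cite{NR} computed them for $p=1$. Hitchin \cite{Hi11} constructed Schouten-commuting polyvector fields from the alternating invariant forms on the Lie algebra, and asked whether these generate the algebra of all polyvector fields. He proved that $H^0(M,\Lambda^2T)=0$ for $g>4$, and came back to these fields and to the Hochschild cohomology in \cite{Hi22}. Meanwhile the derived category of $M$ has been related to the symmetric powers $C^{(k)}$ of the curve \cite{TT,XY,LM,Xu}. Hochschild cohomology is not additive in semiorthogonal decompositions, however, so these results do not compute it.

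We answer Hitchin's question, and compute $H^q(M,\Lambda^pT)$ for every $q$, in two ranges. For $p<n$ the cohomology is that of a free graded-commutative algebra on trace classes (Theorem \ref{thm:free}). For $n=2$ and $p<g$ it vanishes unless $p=q+3r$, and it is then dual to the sections of an explicit line bundle on $C^{(q)}\times C^{(r)}$ (Theorem \ref{thm:two}). In particular, in rank two,
$$
H^0(M,\Lambda^{3r}T)\;\cong\;H^0\big(C^{(r)},\omega^{\otimes3}\big)^*\qquad(3r<g),
$$
where $\omega$ is the canonical bundle, and there are no other polyvector fields of degree less than $g$. In both ranges Hitchin's fields generate all polyvector fields. We do not treat larger $p$. Some restriction is necessary, as the case $n=g=2$ shows.

The paper is arranged as follows. In Sections 2 and 3 we replace $\Lambda^pT$ by a complex of sheaves on a power of the curve, and describe this complex locally by current algebra cohomology. This rests on methods of Teleman \cite{Te98,Te00}. Section 4 treats arbitrary rank. Sections 5 and 6 treat rank two, where the traces satisfy many relations. The main step there is a comparison of the adjoint bundle with the standard bundle along doubled divisors. We often compare the length of a complex with the codimension of its support, a device used in this setting by Xu and Yau \cite{XY}.

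\section{Polyvector fields and tautological sheaves}

We first fix notation and move the problem from $M$ to the curve.

\subsection{Geometric generalities}

We work over $\C$. Let $K$ be the canonical bundle of $C$, and $L$ a line bundle of degree prime to $n$. Let $\cB$ be the stack of rank $n$ bundles $E$ with an isomorphism $\det E\cong L$. Its stable locus is a $\mu_n$-gerbe over $M$. We write $\cE$ for the universal bundle, $\ad=\End_0\cE$, $V=\C^n$ and $\fg=\mathfrak{sl}_n$.

The canonical bundle $\omega_p$ of $C^{(p)}$ has fibre $\omega(D)=\det H^0(K|_D)$ at a divisor $D$. Let $\pi:C^p\to C^{(p)}$ be the quotient map. For a family $\cV$ of vector bundles on $C$, let $S_p(\cV)$ and $A_p(\cV)$ be the invariant and the alternating parts of $\pi_*\cV^{\boxtimes p}$. They are locally free, and duality for $\pi$ gives
\begin{equation}\label{dual}
S_p(\cV)^\vee\otimes\omega_p=A_p(\cV^\vee\otimes K).
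\end{equation}

On $M$ we have $R\pr_{M*}\ad=T[-1]$. The K\"unneth formula therefore gives
\begin{equation}\label{kun}
H^q(M,\Lambda^pT)=H^{p+q}(M\times C^p,\ad^{\boxtimes p})^{\fS_p}=H^{p+q}(M\times C^{(p)},S_p(\ad)),
\end{equation}
and cup products correspond, up to sign, to symmetrized external products.

\begin{defi}[\cite{Hi11}]
For $j\ge3$ odd, the alternating sum of the traces $\mathrm{Tr}(\phi_{\sigma1}\cdots\phi_{\sigma j})$ of $j$ Higgs fields is a section of $K^j$. The transpose is a map $H^1(C,K^{1-j})\to H^0(M,\Lambda^jT)$. Its values are {\bf Hitchin's polyvector fields}.
\end{defi}

\subsection{Direct images}

Let $Z$ be a power or a symmetric power of $C$. Start from an external product of $p$ copies of $\cE$ and $p$ copies of $\cE^\vee$. We allow twists by line bundles from the curve, restriction to diagonals, the operations $S$ and $A$, and kernels and cokernels of maps given by multilinear algebra. The resulting sheaves on $\cB\times Z$ are called \emph{tautological of order $p$}. They descend to $M\times Z$. For $n=2$ we have $\cE^\vee=\cE\otimes L^{-1}$, so $S_{2p}(\cE)$ has order $p$.

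For the projection $\pr:M\times Z\to Z$ we set
$$
F(\cU)=R\pr_*\cU,\qquad \cH^i(\cU)=R^i\pr_*\cU .
$$
If $\cU$ is locally free, then $F(\cU)$ is a perfect complex which commutes with base change. We denote its dual by $F(\cU)^\vee$.

\begin{lem}\label{coinv}
Let $\cU$ be locally free and let $\mathcal F$ be coherent on $Z$. A surjection $\cU^\vee\to\pr^*\mathcal F$ induces a morphism $F(\cU)^\vee\to\mathcal F$ which is surjective on $\cH^0$.
\end{lem}

\begin{proof}
The morphism is obtained by dualizing, applying adjunction and dualizing again. The fibre at $z$ of its $\cH^0$ is the transpose of the injection $(\mathcal F|_z)^*\to H^0(M,\cU|_z)$. Now apply Nakayama's lemma.
\end{proof}

We shall use the acyclicity lemma \cite{PS} in the following form. Let $F^0\to\dots\to F^c$ be a complex of finite free modules over a regular local ring, with cohomology supported in codimension at least $c$. Then its only cohomology is $H^c$, which is zero or Cohen--Macaulay of codimension $c$. The same holds for the dual complex, in degree $0$.

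\section{From the moduli space to current algebras}

We now describe $\cH^i(\cU)$ near a point of $Z$. We need the following case of the theorem of Garland and Lepowsky \cite{GL}. Here $\rho=(n-1,\dots,1,0)$.

\begin{thm}\label{GL}
An irreducible $\fg$-module of highest weight $\nu$ occurs in $H^*(t\fg[t],\C)$ only if the entries of $\nu+\rho$ are distinct modulo $n$. Its $t$-degree is then $\mathrm{Cas}(\nu)/2n$, where the Casimir eigenvalue of $\fg$ is normalized to be $2n$. One has $H^1=\fg$. For $n=2$ one has $H^i=S^{2i}V$, in $t$-degree $i(i+1)/2$.
\end{thm}

\subsection{Unstable bundles}

The next statement follows from Teleman's weight argument \cite{Te00,TW}.

\begin{prop}\label{window}
Let $\cU$ be a tensor product of $p$ fibres of $\cE$ and $p$ fibres of $\cE^\vee$, at arbitrary points of $C$. If $p\le(n-1)(g-1)$, the restriction $H^*(\cB,\cU)\to H^*(M,\cU)$ is an isomorphism.
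\end{prop}

\begin{proof}
Let $S$ be an unstable Harder--Narasimhan stratum, with normal bundle $N$. Let its graded pieces $E_1,\dots,E_k$ have ranks $n_i$ and decreasing slopes. Up to a shift, the local cohomology of $\cU$ along $S$ is filtered by the cohomology of the bundles $\cU\otimes\mathrm{Sym}^jN\otimes\det N$ on $S$.

Let $\C^*$ act on $E_i$ with weight $w_i$, where $w_1>\dots>w_k$ and $\sum n_iw_i=0$. Over the stack of graded bundles, $S$ is an iterated vector bundle stack with fibres $R\Gamma(\Hom(E_j,E_i))[1]$, $i<j$. These have positive weight, so the direct image of $\cO_S$ has weights $\le0$.

The bundle $N$ is filtered by the spaces $H^1(\Hom(E_i,E_j))$, $i<j$, of weight $w_j-w_i<0$ and dimension greater than $n_in_j(g-1)$. Put $m_a=n_1+\dots+n_a$. Then
$$
\sum_{i<j}n_in_j(w_i-w_j)=\sum_{a<k}m_a(n-m_a)(w_a-w_{a+1})\ge(n-1)(w_1-w_k).
$$
So $\det N$ has weight less than $-(n-1)(g-1)(w_1-w_k)$, while $\cU$ has weights at most $p(w_1-w_k)$. All the weights are thus negative, and the local cohomology vanishes. The codimensions of the strata tend to infinity, so only finitely many strata matter in each degree.
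\end{proof}

\subsection{Borel--Weil--Bott at level zero}

Fix distinct points $x_1,\dots,x_k$ with formal coordinates $t_a$, and trivialize $L$ near them. The formal trivializations of $E$ form a torsor over $\cB$ under $\cG=\prod_aSL_n(\C[[t_a]])$. So a finite-dimensional rational $\cG$-module $U$ gives a vector bundle $\cU$ on $\cB$. The following is the level zero case of Teleman's theorem \cite{Te98}; see also \cite{XY}. We need it in a natural form, so we include a proof by Demazure's method \cite{De}.

\begin{prop}\label{bwb}
The pull-back $H^*(\cG,U)\to H^*(\cB,\cU)$ is an isomorphism.
\end{prop}

\begin{proof}
By d\'evissage we may assume that $U$ is irreducible. Let $\mathcal P\to\cB$ be the bundle of full flags $E=E_0\supset\dots\supset E_n=E(-x_a)$ at all the points. Let $\mathcal I\subset\cG$ be the product of the Iwahori subgroups. By the Borel--Weil theorem it is enough to show that $H^*(\mathcal I,\nu)\to H^*(\mathcal P,\cO(\nu))$ is bijective for every character $\nu$ of $\mathcal I$.

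Each affine simple root $\alpha$ at $x_a$ corresponds to forgetting one lattice of the periodic chain. This is a $\mathbb P^1$-bundle $f$, pulled back from the map of classifying stacks of $\mathcal I$ and of the minimal parahoric subgroup. If $\langle\nu,\alpha^\vee\rangle=-1$, then $Rf_*\cO(\nu)=0$. If $\langle\nu,\alpha^\vee\rangle\le-2$, then $Rf_*\cO(\nu)\cong Rf_*\cO(s_\alpha\cdot\nu)[-1]$. Both statements come from the classifying stack, so they are compatible with the pull-back.

A nonzero $\nu$ is negative on some affine simple coroot. In the second case above, the reflection moves $\nu+\rho$ closer to the fundamental alcove of level $n$. After finitely many steps we reach an acyclic character or $\nu=0$. For $\nu=0$ the source is $\C$ by Theorem \ref{GL}. The target is $H^*(M,\cO)=\C$, by Proposition \ref{window} and since $M$ is Fano.
\end{proof}

\subsection{The local complex}

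Let $\cU$ be tautological, and let $z\in Z$ consist of the distinct points $x_1,\dots,x_k$ with multiplicities. The completion of $\cU$ along $z$ is associated with a finite $\widehat\cO_{Z,z}$-module $U$ carrying an action of $\cG$. Put $\mathfrak n=\bigoplus_at_a\fg[t_a]$.

\begin{prop}\label{local}
Let $\cU$ have order $p\le(n-1)(g-1)$. The completions of the sheaves $\cH^i(\cU)$ at $z$ are the cohomology modules of a complex
$$
F^i(U)=\big(H^i(\mathfrak n,\C)\otimes U\big)^{SL_n^k},
$$
which is natural in $U$ and respects $t$-degrees. For $k=1$ the first differential sends $u$ to the map $\xi\mapsto(\xi t)u$, $\xi\in\fg$. For external products of modules at different points, the cohomology obeys the K\"unneth formula.
\end{prop}

\begin{proof}
The composition factors of $U/\mathfrak m_z^NU$ are direct summands of the tensor products in Proposition \ref{window}. Hence the cohomology on $M$ of the associated bundle is $H^*(\cG,U/\mathfrak m_z^NU)$. This is computed by the Chevalley--Eilenberg complex $(\Lambda^\bullet\mathfrak n^*\otimes U/\mathfrak m_z^NU)^{SL_n^k}$, which is multiplicative for different points.

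Choose a graded equivariant contraction of $\Lambda^\bullet\mathfrak n^*$ onto its cohomology. The algebra $\mathfrak n$ acts nilpotently, so the homological perturbation lemma transfers the differential to $F^\bullet(U/\mathfrak m_z^NU)$, naturally in the module. Pass to the limit over $N$ and use the theorem on formal functions.
\end{proof}

We record three consequences. The local complex depends only on the multiplicities in $z$, and not on the positions of the points. It is zero if the centre of one factor $SL_n$ acts by a nontrivial character. Finally, suppose that $\cU$ is locally free and that $F^i(U)=0$ for $i>c$. Then the fibres of $\cU$ near $z$ have no cohomology above degree $c$, so $F(\cU)$ is locally a complex of free modules in degrees $0,\dots,c$.

\section{Arbitrary rank: the trace classes}

In this section $p<n$, so Proposition \ref{local} applies. We separate the two tensor factors of $\End\,\cE$ and show that only permutations contribute.

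\subsection{The permutation formula}

Let $\cU=\cE^{\boxtimes p}\boxtimes(\cE^\vee)^{\boxtimes p}$ on $M\times C^p\times C^p$. Let $\Gamma_\sigma\subset C^p\times C^p$ be the graph of $\sigma\in\fS_p$. Contracting the factors according to $\sigma$ gives a map $\cU^\vee\to\bigoplus_\sigma\pr^*\cO_{\Gamma_\sigma}$. It is surjective, because the permutations are linearly independent on $V^{\otimes p}$. The next result is close to the computations behind the embeddings of \cite{LM,Xu}.

\begin{prop}\label{perm}
The induced morphism $F(\cU)^\vee\to\bigoplus_\sigma\cO_{\Gamma_\sigma}$ is an isomorphism.
\end{prop}

\begin{proof}
Suppose that a point of $C$ carries $a$ factors $\cE$ and $b$ factors $\cE^\vee$. Since $a,b<n$, the centre acts trivially only if $a=b$. So the cohomology is supported on the union of the graphs, which has codimension $p$.

We claim that a constituent of $V^{\otimes a}\otimes V^{*\otimes a}$, with $a<n$, can occur in $H^i(t\fg[t])$ only for $i\le a$. Its highest weight is $\nu=(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1)$, where $\alpha$ and $\beta$ are partitions of some $d\le a$. Let $(a_i|b_i)$ and $(a'_j|b'_j)$ be their Frobenius coordinates. The entries of $\nu+\rho$ outside $[0,n-1]$ are the $n+a_i$ and the $-1-a'_j$. The values missed in $[0,n-1]$ are the $n-1-b_i$ and the $b'_j$.

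Distinctness modulo $n$ says that the first list is congruent to the second. We have $a_i+b_j+1\le d<n$, and likewise for $\beta$. Hence every $a_i$ is some $b'_j$ and every $a'_j$ is some $b_i$. Thus $\beta$ is the transpose of $\alpha$. Writing $c$ for the sum of the contents of a partition, we get $\mathrm{Cas}(\nu)=2nd+2c(\alpha)+2c(\beta)=2nd$. So the $t$-degree is $d$. It is at least $i$, which proves the claim.

Therefore $F(\cU)$ is locally a free complex in degrees $0,\dots,p$. By the acyclicity lemma, $F(\cU)^\vee$ is a Cohen--Macaulay sheaf of codimension $p$. By Lemma \ref{coinv} it maps onto $\bigoplus\cO_{\Gamma_\sigma}$. For $p=1$ the local complex on the diagonal is multiplication by $t_1-t_2$ on a free module of rank one. By the K\"unneth formula, the map is therefore bijective at the generic point of each graph. A Cohen--Macaulay sheaf has no embedded components, so the kernel is zero.
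\end{proof}

\subsection{The free algebra}

Let $\mathcal A$ be the free graded-commutative algebra, with parity $p+q$, on the spaces
\begin{align*}
&H^1(C,K^{1-j})&&\text{in bidegree }(p,q)=(j,0),&&j=3,5,7,\dots,\\
&H^1(C,K^{-j})&&\text{in bidegree }(p,q)=(j,1),&&j=1,3,5,\dots
\end{align*}

\begin{thm}\label{thm:free}
For $p<n$ and all $q$ there are isomorphisms $H^q(M,\Lambda^pT)\cong\mathcal A^{p,q}$, compatible with products. The generators with $q=0$ are Hitchin's fields. So in degrees less than $n$ the polyvector fields form the exterior algebra on Hitchin's fields.
\end{thm}

\begin{proof}
Restrict Proposition \ref{perm} to the diagonal $\Gamma_1$. We obtain
$$
F\big((\End\,\cE)^{\boxtimes p}\big)=\bigoplus_\sigma R\mathcal Hom(\cO_{\Gamma_\sigma},\cO_{\Gamma_1}),
$$
with $\fS_p$ acting by conjugation. The summand of $\sigma$ is the external product of the summands of its cycles.

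For a $j$-cycle the summand is locally the dual Koszul complex of the $j$ functions $t_{\sigma(i)}-t_i$, whose sum is zero. Its cohomology sheaves lie on the small diagonal $C$. They are $K^{1-j}$ in degree $j-1$ and $K^{-j}$ in degree $j$. The cycle acts on both by its sign $(-1)^{j-1}$, so only odd cycles contribute to the invariants.

Cycles of equal length are permuted with Koszul signs. So, for $p<n$, the groups $H^*(M\times C^p,(\End\,\cE)^{\boxtimes p})^{\fS_p}$ are those of the free graded-commutative algebra on
$$
H^*(C,K^{1-j})[1-j]\oplus H^*(C,K^{-j})[-j],\qquad j\text{ odd}.
$$
These are the generators of $\mathcal A$, together with $H^*(C,\cO)$ for $j=1$.

Now $\End\,\cE=\cO\oplus\ad$. Hence this algebra is the tensor product of the algebra \eqref{kun} with the free algebra on $H^*(C,\cO)$. Dividing by the ideal generated by $H^*(C,\cO)$ gives the isomorphism. The classes $H^1(C,K^{1-j})$ are dual to the contraction along a $j$-cycle on the small diagonal. This contraction is the trace of a product, so they are Hitchin's fields.
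\end{proof}

The sum over cycles is the one familiar from the Loday--Quillen--Tsygan theorem \cite{LQ}, and from the Hochschild cohomology of symmetric quotient stacks \cite{BFK}.

\section{Rank two: the cohomology sheaves}

From now on $n=2$ and $1\le p\le g-1$. Our aim in this section is to compute the sheaves $\cH^i(\bS)$ on $C^{(p)}$, where $\bS=S_p(\ad)$.

At a divisor supported at one point we have $F^i(U)=\Hom_{SL_2}(S^{2i}V,U)$. We give the basis vectors of $V$ the weights $\pm\frac12$. If all weights of $U$ are at most $j$, then $F^i(U)=0$ for $i>j$, and $F^j(U)$ is the weight space $U_j$. In that case the completion of $\cH^j(\cU)$ is a quotient of $U_j$.

\subsection{Contractions}

Let $\iota:C^{(r)}\to C^{(mr)}$ be the closed embedding $B\mapsto mB$. We consider two cases:
$$
m=2,\quad\cV=\cE,\quad\cJ=\omega_r^{-1}\otimes S_r(L);\qquad\qquad m=3,\quad\cV=\ad,\quad\cJ=\omega_r^{-2}.
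$$
Put $F=F(S_{mr}(\cV))$ and $c=(m-1)r$.

\begin{lem}\label{contr}
There is a natural morphism $\theta:\iota_*\cJ[-c]\to F$. Suppose that $F$ has no cohomology below degree $c$, and that its cohomology sheaf $\cH^c$ is a line bundle on $\iota(C^{(r)})$. Then $\theta$ identifies $\cH^c$ with $\iota_*\cJ$, and the map $\cH^0(F^\vee)\to\mathcal Ext^c(\cH^c,\cO)$ is surjective.
\end{lem}

\begin{proof}
Take a local section $\phi_1\wedge\dots\wedge\phi_{mr}$ of $A_{mr}(\cV^\vee\otimes K)$. Restrict it to the locus where the variables coincide in groups of $m$, with values $z_1,\dots,z_r$. The result is the $mr\times mr$ determinant $\det(\phi_i(z_j))$, a section of $\det(\cV^\vee\otimes K)^{\boxtimes r}$. It is divisible by the $m$-th power of the Vandermonde determinant. It equals this power when the $\phi_i$ are the sections $t^ae_b$, $a<r$, for a local frame $e_b$. So we have a surjection
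$$
A_{mr}(\cV^\vee\otimes K)\longrightarrow\pr^*\iota_*(\omega_r\otimes\cJ^{-1}).
$$
By \eqref{dual} and Lemma \ref{coinv} it gives a morphism $F^\vee\otimes\omega_{mr}\to\iota_*(\omega_r\otimes\cJ^{-1})$ which is onto on $\cH^0$. We let $\theta$ be its Grothendieck dual.

Under the hypothesis, this surjection factors as
$$
\cH^0(F^\vee)\otimes\omega_{mr}\to\mathcal Ext^c(\cH^c,\omega_{mr})\to\iota_*(\omega_r\otimes\cJ^{-1}).
$$
The second arrow is a surjection of line bundles on $C^{(r)}$, hence an isomorphism. Both assertions follow.
\end{proof}

\subsection{Doubled divisors}

We begin with the standard bundle, for which $\iota:C^{(p)}\to C^{(2p)}$ is the doubling map.

\begin{prop}\label{weyl}
One has $F(S_{2p}(\cE))\cong\iota_*(\omega_p^{-1}\otimes S_p(L))[-p]$.
\end{prop}

\begin{proof}
The local complexes are free and lie in degrees $0,\dots,p$. They vanish at a divisor with a point of odd multiplicity. So the support lies in $\iota(C^{(p)})$, which has codimension $p$. By the acyclicity lemma only $\cH^p$ survives, and it is Cohen--Macaulay. It is locally cyclic, since $F^p$ has rank one at the points of $\iota(C^{(p)})$.

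For $p=1$ the module $F^0$ is generated by $(t_1-t_2)\epsilon$, where $\epsilon$ spans $\Lambda^2V$. The differential sends it to $(t_1-t_2)^2$ times a generator of $F^1$, and $(t_1-t_2)^2$ is a reduced equation of $\iota(C)$ in $C^{(2)}$. By the K\"unneth formula, $\cH^p$ has length one at the generic point of $\iota(C^{(p)})$. Hence it is a line bundle on this subvariety, and Lemma \ref{contr} identifies it.
\end{proof}

Define a vector bundle on $M\times C^{(p)}$ by
$$
\bW=\iota^*S_{2p}(\cE)\otimes S_p(L)^{-1}.
$$
The normal space of $\iota$ at $D$ is $H^0(\cO(2D)/\cO(D))$, with dual $H^0(K(-D)|_D)$. By base change, $\cH^{p-r}(\bW)$ is therefore the vector bundle with fibres
$$
\omega(D)^{-1}\otimes\Lambda^rH^0(K(-D)|_D).
$$

Let $Y_r$ be the variety of pairs of effective divisors $B\le D$ of degrees $r$ and $p$. Let $\varpi:Y_r\to C^{(p)}$ be the projection. Let $\cN_r$ be the line bundle on $Y_r$ with fibres $\omega(D)^{-1}\otimes\det H^0(K(-D)|_B)$. Restriction from $D$ to $B$ gives
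\begin{equation}\label{HW}
\cH^{p-r}(\bW)\cong\varpi_*\cN_r .
\end{equation}
Indeed, both sides are locally free of rank $\binom pr$. The map is onto because the symmetric functions of the points of $B$ generate $\cO_{Y_r}$ over $\cO_{C^{(p)}}$.

Let $X_r\subset Y_r$ be the closed subvariety where $D=A+3B$ with $A$ effective. It is empty if $3r>p$. Otherwise $X_r=C^{(q)}\times C^{(r)}$ with $q=p-3r$. Put $\cM_r=\cN_r|_{X_r}$, and let $\Delta\subset X_r$ be the divisor where $A$ meets $B$.

\begin{lem}\label{line}
One has $\cM_r\cong(\omega_q^{-1}\boxtimes\omega_r^{-2})(2\Delta)$.
\end{lem}

\begin{proof}
Write line bundles additively. Let $\langle D,B\rangle$ be the norm of $\cO(D)$ along $B$. It is bilinear, and $\langle A,B\rangle=\Delta$. We have $\det H^0(K(-D)|_B)=\omega(B)-\langle D,B\rangle$, and hence
\begin{equation}\label{add}
\omega(D+B)=\omega(D)+\omega(B)-\langle D,B\rangle .
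\end{equation}
For $D=A+3B$ this gives $\omega(D)=\omega(A)+3\omega(B)-3\langle B,B\rangle-3\Delta$. Therefore
$$
\cM_r=-\omega(D)+\omega(B)-\Delta-3\langle B,B\rangle=-\omega(A)-2\omega(B)+2\Delta.\qedhere
$$
\end{proof}

\subsection{Passage to the adjoint bundle}

Setting the $2p$ variables equal in pairs, and using $\ad=S^2\cE\otimes L^{-1}$, we get a map $\alpha:\bW\to\bS$. We denote its kernel, image and cokernel by $\bK$, $\bD$ and $\bQ$.

\begin{prop}\label{main}
For every $r$ the map $\alpha$ induces a surjection $\varpi_*\cN_r\to\cH^{p-r}(\bS)$. Its kernel consists of the sections vanishing on $X_r$. Thus $\cH^{p-r}(\bS)=\varpi_*\cM_r$.
\end{prop}

The proof is by induction on $p$ and takes the rest of this section. We write $\cH^i=\cH^i(\bS)$, and denote the small diagonal of $C^{(p)}$ by $\Gamma$. Outside $\Gamma$ the statement follows from the induction hypothesis and the K\"unneth formula. The local complexes at all points of $\Gamma$ are isomorphic. So it is enough to work at one closed point of $\Gamma$, or at its generic point $\eta$.

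\subsubsection{The three highest weights}

Near a point of $\Gamma$ our sheaves are completions of graded modules over $R=\C[s_1,\dots,s_p]^{\fS_p}$. Put $\chi(t)=\prod(t-s_i)$ and $R'=R[t]/\chi$. The weight space $\bW_{p-j}$ is generated over $R$ by the symmetric polynomials in the $j$ variables which carry the lower basis vector of $V$. The map $\alpha$ is as follows.
\begin{itemize}
\item In weight $p$ it is the identity of $R$.
\item In weight $p-1$ it is the projection $R[t]/\chi^2\to R'$.
\item In weight $p-2$ it sends a symmetric polynomial $\varphi(t,t')$ to its values $\varphi(s_i,s_j)$ and $\varphi(s_i,s_i)$. The image is the free module $(R'\otimes_RR')^{\fS_2}$. It has the same rank $\binom p2+p$ as $\bS_{p-2}$.
\end{itemize}
So $\bK$ has weights at most $p-1$, and $\bK_{p-1}$ is free of rank $p$. Also $\bQ$ has weights at most $p-2$, and $\bQ_{p-2}$ is a torsion module of projective dimension at most one.

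For $p=1$ the map $\alpha$ is onto. For $p=2$ the polynomials $\varphi=1,\ t+t',\ tt'$ show that $\bQ=R/(s_1-s_2)^2$, with trivial action of the current algebra. Consequently, for any $p\ge2$, the module $\bQ_{p-2}$ is supported on the discriminant and has length one at its generic point.

\subsubsection{The top degree, and $p\le2$}

For $p=1$ the local complex is free of rank one, in degree $1$. Hence $\cH^p$ has generic rank one for every $p$. Since $\alpha$ is bijective in weight $p$, the line bundle $\cH^p(\bW)$ maps onto $\cH^p$, and so isomorphically. This proves the case $r=0$ and the case $p=1$.

For $p=2$ the module $F^0$ is generated by the Casimir tensor $\Omega\in\fg\otimes\fg$. Its differential is $\xi\mapsto(s_1-s_2)[\xi\otimes1,\Omega]$, which generates $F^1$. So $\cH^0=\cH^1=0$, as required.

\subsubsection{The degree $p-1$}

Let $p\ge3$, and complete at a closed point of $\Gamma$. The bounds on the weights give exact sequences
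\begin{align}
&\bK_{p-1}\to\cH^{p-1}(\bW)\to\cH^{p-1}(\bD)\to0,\label{s1}\\
&\bQ_{p-2}\to\cH^{p-1}(\bD)\to\cH^{p-1}\to0.\label{s2}
\end{align}
In particular $\varpi_*\cN_1\to\cH^{p-1}$ is onto.

The first two terms of \eqref{s1} are free of rank $p$. The third is torsion, because $\bD=\bS$ at reduced divisors. So the first arrow is injective, and $\cH^{p-1}(\bD)$ has projective dimension at most one.

At the generic point of the discriminant, the K\"unneth formula gives $\cH^{p-2}(\bS)=0$ and $\cH^{p-2}(\bQ)\ne0$. The first arrow of \eqref{s2} is the surjection onto $\cH^{p-2}(\bQ)$ followed by the connecting map. So it is nonzero at this point, and therefore injective there, since its source has length one. As $\bQ_{p-2}$ has no embedded primes, the arrow is injective. Hence $\cH^{p-1}$ has projective dimension at most two.

Suppose that $p\ge4$. The local ring at $\eta$ has dimension $p-1\ge3$, so $\cH^{p-1}$ has positive depth there. The same is true of $\varpi_*\cM_1$. These two quotients of $\varpi_*\cN_1$ agree outside $\Gamma$, so they are equal. This proves the case $r=1$.

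Suppose that $p=3$. Since $\cH^3$ is a line bundle, the differential $F^2\to F^3$ is zero. The remaining complex has cohomology only along $\Gamma$, which has codimension two. So $\cH^0=\cH^1=0$, and $\cH^2$ is Cohen--Macaulay. Under $SL_2\times\fS_3$ we have
$$
\fg^{\otimes3}=S^6V\oplus(S^4V\otimes\mathrm{std})\oplus\big(S^2V\otimes(1\oplus\mathrm{std})\big)\oplus\mathrm{sgn}.
$$
With the shifts of Theorem \ref{GL}, the generators of $F^0$, $F^1$ and $F^2$ have degrees $\{3\}$, $\{-1,0,1\}$ and $\{-2,-1\}$. So $\cH^2$ has Hilbert series
$$
\frac{y^{-2}-1-y+y^3}{(1-y)(1-y^2)(1-y^3)}=\frac{y^{-2}}{1-y}.
$$
It is therefore a line bundle on $\Gamma$, and it equals $K^{-2}$ by Lemma \ref{contr}.

The restriction of $\varpi_*\cN_1$ to $\Gamma$ has fibres $\omega(3x)^{-1}\otimes H^0(K(-3x)|_{3x})$. The order of vanishing filters it with quotients $\cM_1=K^{-2}$, $K^{-1}$ and $\cO$. The last two have no nonzero map to $K^{-2}$. So the surjection onto $\cH^2$ factors through $\cM_1$. This completes the case $p=3$.

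\subsubsection{The lower degrees}

Let $p\ge4$, and localize at $\eta$. Let $\tau^i\subset\cH^i$ be the largest submodule of finite length. We have shown that $\tau^p=\tau^{p-1}=0$. If $3r>p$, then $\cH^{p-r}=\tau^{p-r}$.

If $p=q+3r$ with $q\ge0$, then $\varpi_*\cM_r$ is Cohen--Macaulay of dimension $q+r-1\ge1$. The statement outside $\Gamma$ gives an injection
\begin{equation}\label{inj}
\varpi_*\cM_r\longrightarrow\cH^{p-r}/\tau^{p-r}
\end{equation}
with cokernel of finite length. If $q+r\ge3$, the source has depth at least two, so \eqref{inj} is bijective. The other cases are $(q,r)=(1,1)$, treated above, and $(q,r)=(0,2)$. In the latter the target has dimension one and positive depth. So the target is Cohen--Macaulay in every case.

Consider the spectral sequence of local cohomology
$$
E_2^{a,i}=H^a_\eta(\cH^i)\ \Longrightarrow\ H^{a+i}_\eta(F(\bS)).
$$
The complex $F(\bS)$ consists of free modules in degrees $\ge0$ over a regular ring of dimension $p-1$. So the limit vanishes in degrees less than $p-1$. There are two kinds of nonzero terms:
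\begin{itemize}
\item the modules $E_2^{0,i}=\tau^i$, with $i\le p-2$;
\item the modules $E_2^{q+r-1,\,p-r}$, with $p=q+3r$, of total degree $p-1+q$.
\end{itemize}
No differential arrives in the column $a=0$. So $\tau^i$ can be nonzero only if it has a nonzero differential to a term of the second kind. This forces $i=p-2$ and $q=0$. If $3$ does not divide $p$, the proof is complete.

Let $p=3r$ with $r\ge2$. We now know that $\cH^i=0$ for $i<2r$. Then $\tau^{2r}$ has no nonzero differential, so it vanishes. Thus $\cH^{2r}$ is Cohen--Macaulay, and it is generically a line bundle on the smooth variety $\iota(C^{(r)})$. Hence it is a line bundle on this variety, and Lemma \ref{contr} applies.

By local duality, the surjectivity in that lemma says that the edge map
$$
H^{r-1}_\eta(\cH^{2r})\longrightarrow H^{p-1}_\eta(F(\bS))
$$
is injective. So no nonzero differential arrives at this term, and $\tau^{p-2}=0$.

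It remains to see that \eqref{inj} is bijective for $(q,r)=(0,2)$. Globally it is an injection of line bundles on the projective variety $C^{(2)}$. Both are isomorphic to $\omega_2^{-2}$, by Lemmas \ref{line} and \ref{contr}. So it is an isomorphism. This proves Proposition \ref{main}.\qed

\section{Rank two: the global cohomology}

We now take the cohomology of the sheaves just found. By Lemma \ref{line}, the Serre dual of $\cM_r$ on $C^{(q)}\times C^{(r)}$ is
$$
\cL_{q,r}=(\omega_q^{2}\boxtimes\omega_r^{3})(-2\Delta).
$$

\begin{remark}
A section of $\cL_{q,r}$ is a section of $(K^2)^{\boxtimes q}\boxtimes(K^3)^{\boxtimes r}$ which is symmetric in the first $q$ points and alternating in the last $r$. It must vanish to order three when two of the last $r$ points meet, and to order two on the other diagonals. Line bundles of this type appear in the multilayer quantum Hall effect \cite{AD}.
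\end{remark}

\subsection{A vanishing theorem}

\begin{prop}\label{van}
If $q+3r\le g-1$, then $H^i(C^{(q)}\times C^{(r)},\cL_{q,r})=0$ for $i>0$.
\end{prop}

\begin{proof}
Let $J$ be the Jacobian. On $C^{(k)}$, let $\vartheta$ be the pull-back of the theta class, and let $x$ be the class of the divisors containing a base point $x_0$. Recall that $x$ is ample and that $\omega_k$ has class $\vartheta+(g-k-1)x$ \cite{ACGH}. So $\omega_k$ is nef and big for $k\le g-1$. If $q=0$ or $r=0$, the Kawamata--Viehweg theorem gives the result.

Let $q,r\ge1$ and $k=q+r$. By \eqref{add}, $\cL_{q,r}$ is the product of the pull-backs of $\omega_k^2$ and $\omega_r$. Hence it is the pull-back of an ample line bundle $\Theta$ on $J\times J$, twisted by $m_1x$ on the first factor and $m_2x$ on the second, where
$$
m_1=2(g-k-1)\ge g-q,\qquad m_2=m_1+g-r-1\ge g-r .
$$

Add $s$ distinct fixed points, with $s$ large. This embeds $C^{(q)}$ in $C^{(q+s)}$ as a complete intersection of $s$ divisors of class $x$. The variety $C^{(q+s)}$ is the bundle of lines in a vector bundle $\cV_1$ on $J$ of rank $q+s+1-g$, and $x$ is the class of $\cO(1)$. Here $\cV_1$ is the direct image of the Poincar\'e bundle normalized at $x_0$. Do the same for $C^{(r)}$, with a bundle $\cV_2$.

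The Koszul complex resolves $\cL_{q,r}$ by sums of line bundles $\Theta'\otimes\cO(a,b)$. In these, $\Theta'$ is numerically equivalent to $\Theta$, $a\ge m_1-s$ and $b\ge m_2-s$. It is enough to show that they have no higher cohomology. We have $a>-\mathrm{rk}\,\cV_1$ and $b>-\mathrm{rk}\,\cV_2$. So the terms with $a<0$ or $b<0$ are acyclic.

For $a,b\ge0$ the cohomology is a direct summand of
\begin{equation}\label{pic}
H^*\big(J\times J,\ \Theta'\otimes((\cV_1^\vee)^{\otimes a}\boxtimes(\cV_2^\vee)^{\otimes b})\big).
\end{equation}
The fibre of $\cV_i^\vee$ at a line bundle $N$ is $H^1(K\otimes N^{-1})$, and $H^0(K\otimes N^{-1})=0$. So the degree $i$ part of \eqref{pic} is $H^{i+a+b}$ of a line bundle on $J\times J\times C^{a+b}$. This line bundle is numerically equivalent to $\Theta$ on each slice $J\times J$. Its derived direct image on $C^{a+b}$ is thus a single vector bundle in degree zero. That bundle has no cohomology above degree $a+b$, so \eqref{pic} vanishes for $i>0$.
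\end{proof}

\subsection{The cohomology of $\Lambda^pT$}

\begin{thm}\label{thm:two}
Let $n=2$ and $p\le g-1$.
\begin{enumerate}
\item The group $H^q(M,\Lambda^pT)$ is zero unless $p=q+3r$ for an integer $r\ge0$. In that case
$$
H^q(M,\Lambda^pT)\cong H^0\big(C^{(q)}\times C^{(r)},\cL_{q,r}\big)^*.
$$
\item This group is spanned by products of $q$ classes in $H^1(M,T)$ and $r$ of Hitchin's trivector fields. In particular these fields generate all polyvector fields of degree less than $g$.
\item For $3r\le g-1$, the kernel of the product map $\Lambda^rH^1(C,K^{-2})\to H^0(M,\Lambda^{3r}T)$ is the annihilator of the subspace $H^0(C^{(r)},\omega_r^3)\subset\Lambda^rH^0(C,K^3)$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $p=0$ is clear. Otherwise we compute \eqref{kun} by the Leray spectral sequence of the projection to $C^{(p)}$. By Proposition \ref{main}, its terms are the groups $H^a(X_r,\cM_r)$, in total degree $a+p-r$. By Proposition \ref{van} and Serre duality, only $a=q+r$ contributes, where $q=p-3r$. This term is $H^0(\cL_{q,r})^*$, and it lies in total degree $p+q$. The total degrees for different $r$ differ by multiples of three, so there are no differentials. This proves (1).

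For $p=1$ we have $F(\ad)=K^{-1}[-1]$, which gives $H^1(M,T)=H^1(C,K^{-1})$. For $p=3$ the morphism $\theta:\iota_*K^{-2}[-2]\to F(S_3(\ad))$ is dual to the determinant of three Higgs fields. This determinant is proportional to their alternating trace, so $\theta$ induces Hitchin's map.

Take the symmetrized external product of $q$ copies of the first morphism and $r$ copies of the second. It is a morphism
$$
f_*\big((K^{-1})^{\boxtimes q}\boxtimes(K^{-2})^{\boxtimes r}\big)[r-p]\longrightarrow F(\bS),
$$
where $f:C^q\times C^r\to C^{(p)}$ adds the points with multiplicities $1$ and $3$. On $H^{p+q}$ it induces the product map in (2). By the K\"unneth formula, the induced map of sheaves into $\cH^{p-r}$ is onto at the generic point of $\varpi(X_r)$. Both sheaves have support of dimension $q+r$. So the map on $H^{q+r}$ is onto, which proves (2).

Finally, by the Laplace expansion, a product of $r$ trivector fields acts on $3r$ Higgs fields by pairing with the determinant $\det(\phi_i(z_j))$. We saw in Lemma \ref{contr} that this determinant is a section of $\omega_r^3$. So the product map factors through $H^0(C^{(r)},\omega_r^3)^*$. The induced map is onto by (2), and it is bijective by (1). This proves (3).
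\end{proof}

\subsection{Poisson structures and deformations}

The two theorems together settle the degree two case for every rank and genus.

\begin{cor}
The variety $M$ has a nonzero holomorphic Poisson structure if and only if $n=g=2$. In all other cases $H^0(M,\Lambda^2T)=0$ and $HH^2(M)\cong H^1(C,K^{-1})$.
\end{cor}

\begin{proof}
Recall that $HH^2(M)=H^2(M,\cO)\oplus H^1(M,T)\oplus H^0(M,\Lambda^2T)$, and that $H^2(M,\cO)=0$. For $n\ge3$ apply Theorem \ref{thm:free}. For $n=2$ and $g\ge3$ apply Theorem \ref{thm:two}.

For $n=g=2$ the variety $M$ is a smooth intersection of two quadrics in $\mathbb P^5$ \cite{Ne}, and $\Lambda^2T=\Omega^1(2)$. For independent linear forms $u$ and $v$, the form $u\,dv-v\,du$ is nonzero and integrable. It therefore defines a Poisson structure.
\end{proof}

\section{Conclusion}

We have determined $H^q(M,\Lambda^pT)$ for $p<n$, and for $p<g$ when $n=2$. This gives $HH^k(M)$ for $k$ in the same ranges. All polyvector fields in these ranges are polynomials in Hitchin's fields. By \cite{Hi11} they therefore commute for the Schouten bracket.

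Two questions remain open. The first concerns rank two and $p\ge g$. There the weight estimate of Proposition \ref{window} fails, and the unstable strata can contribute. The bivector fields in genus two show that Hitchin's fields need not generate in that range.

The second concerns $n\ge3$ and $n\le p\le(n-1)(g-1)$. Proposition \ref{local} still reduces the computation of the sheaves $\cH^i$ to current algebra cohomology. But the local complex can then be longer than $p$, and the depth argument of Section 5 does not apply. It would be interesting to know whether the trace classes still generate, and whether their relations are again vanishing conditions along diagonals.

\end{document}
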